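\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
{\Large\bf HALF-CANONICAL CURVES AND MULTI-JUMPING LINES OF INSTANTON BUNDLES}
\end{center}

\centerline{Claude. Autonomous unpublished manuscript}

\vspace{3mm}

{\bf Abstract:} Ellingsrud and Str\o mme conjectured that the multi-jumping
lines of an instanton bundle on $\PP^3$ form at most a curve. This was known for
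$c_2\le 5$. We show that it is false for every $c_2\ge 54$, and that the sharp
bound for the dimension of this family of lines is two. The counterexamples come
from a construction of linearly normal half-canonical space curves with
prescribed singularities.

\section{Introduction}

A $k$-instanton bundle on $\PP^3_{\CC}$ is a stable bundle $E$ of rank $2$ with
$c_1=0$, $c_2=k$ and $H^1(E(-2))=0$. A line is multi-jumping if $E$ splits on it
as $\OO(a)\oplus\OO(-a)$ with $a\ge 2$ (see Definition~\ref{def:inst}). These
lines form a determinantal subset $M(E)$ of the Grassmannian, of expected
dimension one.

In 1981 Ellingsrud and Str\o mme \cite{ES} conjectured that $\dim M(E)\le 1$ for
every instanton bundle (see the introduction of \cite{Han}). The conjecture
would provide a point lying on no multi-jumping line, and the description of the
moduli space in \cite{ES} and \cite{Han} starts from such a point. It holds for
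$k\le 3$, and Han \cite{Han} proved it for $k=4,5$ and for all bundles with
$H^0(E(1))\neq 0$. For the general bundle in the component containing the
latter, $M(E)$ is a smooth curve (\cite{BrH}). For any $k\ge2$ the jumping lines
of order greater than $k/2$ form at most a curve (\cite{CTT}, section 4). On the
other hand, without the condition $H^1(E(-2))=0$ there are bundles with a
surface of multi-jumping lines (\cite{Han}, Example 1.2.4).

In section 3 we disprove the conjecture in two ways.

\begin{thm}\label{main}
{\rm i)} For every $k\ge 54$ there are a $k$-instanton bundle $E$ and two skew
lines such that all the lines meeting both of them are multi-jumping.

{\rm ii)} Let $a_1,\dots,a_n$ be positive integers, $n\ge 1$, and let
\[ k\ \ge\ \frac32\sum_{i=1}^n (a_i+3)^2(a_i+2)-2 .\]
There are a $k$-instanton bundle $E$ and distinct points $x_1,\dots,x_n$ such
that every line through $x_i$ is a jumping line of order at least $a_i$, and the
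general one has order exactly $a_i$.
\end{thm}

In particular $M(E)$ can contain a smooth quadric surface or any number of
planes, and then the multi-jumping lines cover $\PP^3$. In section 4 we show
that the dimension cannot be larger, as was observed for $k=4,5$ in \cite{Han}.

\begin{thm}\label{bound0}
Every instanton bundle $E$ satisfies $\dim M(E)\le 2$.
\end{thm}

In section 5 we apply Theorem~\ref{main} to two questions of \cite{CCGM} about
the blow-up of $\PP^3$ at a point.

Our bundles have a section of $E(3)$ vanishing to high order along two lines or
at some points. The instanton condition says that its zero scheme, which is a
half-canonical curve, is linearly normal. To obtain such a curve we start from
an abstract curve with the required singularities, add nodes until it has a
theta characteristic $\theta$ without sections, embed it by
$\theta(q_1+\dots+q_4)$, and attach an elliptic quartic tangent to it at the
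points $q_i$. Theta characteristics on singular curves were studied by Harris
\cite{Harris}, and the device of attaching an elliptic normal curve to produce
half-canonical curves appears, in a different situation, in the work of Benzo
\cite{Be}.

\section{Notations and preliminaries}

We collect here the facts about bundles and curves that will be used. General
references are \cite{OSS} and \cite{Ha}.

\begin{nota}\label{nota}
We work over $\CC$. A \emph{curve} is a projective scheme of pure dimension one
without embedded points, and \emph{lci} means locally complete intersection.
Unions and intersections are scheme-theoretic. A curve $C\subset\PP^3$ has
\emph{order} at least $m$ at a point $y$ if $\II_{C,y}\subset\mm_y^m$. This is
equivalent to $\dim\OO_{C,y}/\mm_y^m=\binom{m+2}{3}$, so the order depends only
on the completion of $\OO_{C,y}$ and not on the embedding.
\end{nota}

\begin{defn}\label{def:inst}
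A \emph{$k$-instanton bundle} is a bundle $E$ of rank $2$ on $\PP^3$ with
$c_1=0$, $c_2=k$ and $H^0(E)=H^1(E(-2))=0$. A line $\ell$ has \emph{order}
$a\ge 0$ if $E|_\ell\simeq\OO(a)\oplus\OO(-a)$. It is a \emph{jumping line} if
$a\ge1$ and a \emph{multi-jumping line} if $a\ge 2$. We write $M(E)$ for the set
of multi-jumping lines.
\end{defn}

The order of a line is upper semicontinuous. If $E$ is an instanton bundle then
$H^0(E|_H(-1))=0$ for every plane $H$. Hence, by the Grauert--M\"ulich theorem
(\cite{OSS}, II.2.1), \emph{every plane contains a line of order $0$}.

By the Serre correspondence (\cite{Ha}, Theorem 1.1), an lci curve
$C\subset\PP^3$ is the zero scheme of a section of $E(t)$, for some bundle $E$
of rank $2$ with $c_1=0$, if and only if $\omega_C\simeq\OO_C(2t-4)$. For $t\ge1$
the sequence $0\to\OO(-t)\to E\to\II_C(t)\to0$ then gives
\begin{equation}\label{serre}
\begin{gathered}
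c_2(E)=\deg C-t^2,\qquad H^0(E)=H^0(\II_C(t)),\\
H^1(E(-2))=H^1(\II_C(t-2)).
\end{gathered}
\end{equation}

On a curve $X$ we have $H^1(\mathcal F)^*=\Hom(\mathcal F,\omega_X)$ for every
coherent sheaf $\mathcal F$. Suppose that an lci curve $X$ is the union of two
curves $Y,Y'$ and that $W=Y\cap Y'$ is a Cartier divisor on $Y$. Then
$\omega_Y=\mathcal Hom(\OO_Y,\omega_X)=\II_{Y'}\,\omega_X$, so that
\begin{equation}\label{adj}
\omega_X|_Y\simeq\omega_Y(W).
\end{equation}

We use two standard ways of making singular curves. Given finitely many reduced
curve singularities with total delta invariant $\delta$, there is an integral
rational curve of arithmetic genus $\delta$ with exactly these singularities
(\cite{Se}, chapter IV). Two curves can be glued along a common finite
subscheme. The structure sheaf of the result is the fibre product of the two
structure sheaves, and its line bundles are obtained by gluing line bundles on
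the two pieces (\cite{Fe}). Recall also that on an integral curve every line
bundle of even degree has a square root, because $\Pic^0$ is divisible.

Let $x,y,z,w$ be coordinates on $\PP^3$ and put
$g=\sum_{i=0}^3x^iy^{3-i}z^{3i}w^{9-3i}$. We will need the following two
multiple structures on the line $x=y=0$:
\[ B_1=V(x^4,\,y^4,\,g),\qquad B_2=V(xy,\,x^2-y^2). \]
At every point $B_1$ has order $3$ and $B_2$ has order $2$.

\begin{lemma}\label{mult}
$B_1$ and $B_2$ are lci curves of degrees $12$ and $4$. They satisfy
$\omega_{B_i}\simeq\OO_{B_i}$ and $H^1(\OO_{B_i}(1))=0$.
\end{lemma}

\noindent{\bf Proof.} For the complete intersection $B_2$ this is clear. Let
$K=V(x^4,y^4)$ and $f=xz^3-yw^3$, so that $fg=x^4z^{12}-y^4w^{12}$. Where
$w\neq0$ we have $K=V(x^4,fg)$ and $B_1=V(x^4,g)$. Where $z\neq 0$ the same holds
with $y^4$ in place of $x^4$. Hence $B_1$ is lci of degree $4\cdot3$, and in
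$\OO_K$ each of the ideals $(f)$, $(g)$ is the annihilator of the other. In
particular $(f)\simeq\OO_{B_1}(-4)$, and
$\omega_{B_1}=(f)\otimes\omega_K\simeq\OO_{B_1}$.

It follows that $H^1(\OO_{B_1}(1))^*=H^0((f)\otimes\OO_K(3))$ is the space of
cubic forms $c$ with $gc\in(x^4,y^4)$. Suppose $c\neq0$. We may assume that $c$
is homogeneous of degree $j$ in $x,y$, and clearly $j\ge1$. Write
$x^{3-j}c=\sum_{i=0}^3 c_ix^{3-i}y^i$, where the $c_i$ are forms of degree
$3-j\le2$ in $z,w$. The coefficient of $x^3y^3$ in $gx^{3-j}c$ is
$\sum c_iz^{3i}w^{9-3i}$. It is nonzero, since the summands have no monomial in
common. This contradicts $gc\in(x^4,y^4)$. \qed

\begin{defn}\label{def:adm}
A pair $(X,\theta)$ is \emph{admissible} if

\noindent a) $X$ is an lci curve of embedding dimension at most $3$ at every
point;

\noindent b) $X=A\cup B$, where $A$ is an integral curve, $B$ is either empty or
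isomorphic to the disjoint union $B_1\sqcup B_2$, and $A\cap B$ is finite;

\noindent c) $\theta$ is a line bundle on $X$ with $\theta^2\simeq\omega_X$,
$\theta|_B\simeq\OO_B(1)$ and $\deg\theta|_A\ge0$.
\end{defn}

We denote by $A^0$ the set of smooth points of $A$ outside $B$. When
$B\neq\emptyset$ we denote by $L_i$ the support of $B_i$ and by
$L_i'=V(x^2,xy,y^2)\subset B_i$ its first infinitesimal neighbourhood. Notice
that $h^0(\theta)=h^1(\theta)$ and $\deg\theta=\deg\theta|_A+\deg B$.

\section{Half-canonical curves and the proof of the main result}

Throughout this section $(X,\theta)$ is an admissible pair. The first lemma says
that the sections we deal with are determined by their restriction to $A$.

\begin{lemma}\label{inj}
Let $\zeta\subset X$ be a subscheme of length $0$, $1$ or $2$, or one of the
$L'_i$. A nonzero map $\varphi\colon\II_\zeta\to\theta$ is nonzero at the
generic point of $A$.
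\end{lemma}

\noindent{\bf Proof.} Suppose that $\varphi$ is zero at the generic point of
$A$. The sheaf $\II_\zeta\cap\II_B$ is supported on $A$, so its image has finite
support and is therefore zero. Thus $\varphi$ factors through the ideal
$\mathcal J\subset\OO_B$ of $\zeta\cap B$. Now
$\Hom(\mathcal J,\theta)=H^1(\mathcal J(1))^*$, and this group vanishes because
$H^0(\OO_B(1))\to H^0(\OO_{\zeta\cap B}(1))$ is surjective and
$H^1(\OO_B(1))=0$. \qed

\begin{lemma}\label{node}
There is an admissible pair $(X',\theta')$, where $X'$ is obtained from $X$ by
identifying two points of $A^0$ to a node, such that
\[ \deg\theta'=\deg\theta+1,\qquad h^0(\theta')\le\max\{h^0(\theta)-1,\,0\}. \]
\end{lemma}

\noindent{\bf Proof.} Let $p\in A^0$ be general. By Lemma~\ref{inj} and duality,
\[ h^0(\theta(p))=1+h^0(\theta(-p))=\max\{h^0(\theta),1\}. \]
On the group $\ker(\Pic X\to\Pic B)$, squaring is a local analytic isomorphism
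at the origin. Hence for $q$ near $p$ this group contains a square root $N_q$ of
$\OO_X(q-p)$, depending holomorphically on $q$, with $N_p=\OO_X$. Fix $q\neq p$
close to $p$ and put $\MM=\theta(p)\otimes N_q$. Then
$\MM^2\simeq\omega_X(p+q)$, $\MM|_B\simeq\OO_B(1)$ and $\chi(\MM)=1$, and by
semicontinuity $h^0(\MM)\le\max\{h^0(\theta),1\}$. Since
\[ h^0(\MM(-p-q))=h^1(\MM)=h^0(\MM)-1, \]
the image of $H^0(\MM)$ in the sum of the fibres $\MM_p\oplus\MM_q$ is a line.

Let $X'$ be obtained by identifying $p$ and $q$. The pullback of $\omega_{X'}$
is $\omega_X(p+q)$, so there are two isomorphisms $\pm\phi\colon\MM_p\to\MM_q$
that glue $\MM$ to a square root of $\omega_{X'}$. The graph of at least one of
them differs from the line above, and the corresponding $\theta'$ has
$h^0(\theta')=h^0(\MM)-1$. \qed

\begin{lemma}\label{embed}
Assume $H^0(\theta)=0$, and let $q_1,\dots,q_4\in A^0$ be general. Then
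$\theta(q_1+q_2)$ is globally generated and $\theta(q_1+\dots+q_4)$ is very
ample.
\end{lemma}

\noindent{\bf Proof.} For $j=1,2$ put $Q=q_1+\dots+q_{2j}$. It is enough to show
that
\begin{equation}\label{sep}
H^1(\II_\zeta\otimes\theta(Q))^*=\Hom(\II_\zeta,\theta(-Q))
\end{equation}
vanishes for all subschemes $\zeta\subset X$ of length $j$.

Since $\theta$ has no cohomology,
$\Hom(\II_\zeta,\theta)=H^1(\II_\zeta\otimes\theta)^*=H^0(\theta|_\zeta)^*$ has
dimension $j$. By Lemma~\ref{inj}, a nonzero element of this space factors
through $\theta(-Q)$ for only finitely many $Q$. So for fixed $\zeta$, the group
(\ref{sep}) is nonzero only on a subset of $(A^0)^{2j}$ of dimension at most
$j-1$. Its nonvanishing is a closed condition on $(\zeta,Q)$. Therefore, given
any family of $\zeta$'s of dimension at most $j$, a general $Q$ makes
(\ref{sep}) vanish for all its members.

This settles the case $j=1$. For $j=2$ it takes care of the pairs of distinct
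points, of the tangent directions at points of $A^0$, and of those at the
finitely many points of $A\setminus A^0$, where the embedding dimension is at
most $3$. Every remaining $\zeta$ lies in some $L'_i$. The space
$\Hom(\II_{L'_i},\theta)=H^0(\OO_{L'_i}(1))^*$ has dimension $4$, and by
Lemma~\ref{inj} four general points of $A^0$ impose independent conditions on
it. Hence $H^0(\theta(Q))\to H^0(\OO_{L_i'}(1))$ is surjective. As
$\OO_{L'_i}(1)$ is very ample and $H^1(\theta(Q))=0$, the group (\ref{sep})
vanishes for $\zeta\subset L'_i$ too. \qed

\vspace{3mm}

Keep the assumption $H^0(\theta)=0$ and fix an isomorphism
$\theta^2\simeq\omega_X$. The space $H^0(\theta(q_i))$ is spanned by one section
$\sigma_i$, which has a simple pole at $q_i$. For $Q=q_1+\dots+q_4$ the
$\sigma_i$ form a basis of $H^0(\theta(Q))$. They embed $X$ in $\PP^3$, with
coordinates $z_1,\dots,z_4$, so that the $q_i$ are the coordinate points and
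\begin{equation}\label{twoQ}
\OO_X(2)=\omega_X(Z),\qquad\text{where } Z=2Q.
\end{equation}
The next lemma shows that $Z$ is a (nonreduced) Cayley octad.

\begin{lemma}\label{octad}
The points $q_i$ can be chosen so that the scheme $Z\subset X\subset\PP^3$ is
the complete intersection of three quadrics.
\end{lemma}

\noindent{\bf Proof.} We choose $q_1,\dots,q_4$ generally, one after another.
For $i\neq j$ put $r_{ij}=\Res_{q_i}(\sigma_i\sigma_j)$. The residue theorem
gives $r_{ij}=-r_{ji}$. These numbers are nonzero, because $\sigma_j$ does not
vanish at a general point $q_i$. For distinct $i,j,l$ consider the quadric
\[ F_{ijl}=\frac{z_iz_j}{r_{ij}}+\frac{z_jz_l}{r_{jl}}+\frac{z_lz_i}{r_{li}} .\]
Its restriction to $X$ is a differential with at most simple poles and with zero
residues. So it is regular, which by (\ref{twoQ}) means that $F_{ijl}$ vanishes
on $Z$. Since $F_{234}-F_{134}+F_{124}-F_{123}=0$, these quadrics span a space of
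dimension at most $3$. We show that their only common zeros are the $q_i$. They
then define a complete intersection of length $8$ containing $Z$, hence equal to
$Z$.

At a point with $z_iz_j\neq0$ and $z_l=0$ we have $F_{ijl}\neq0$. At a point with
all $z_i\neq0$ the equations say that $u\wedge\tau=0$, where
$u=(1/z_i)\in\CC^4$ and $\tau=(1/r_{ij})\in\wedge^2\CC^4$. This would force the
vanishing of the Pfaffian
\[ \mathrm{Pf}(\tau)=\frac1{r_{12}r_{34}}-\frac1{r_{13}r_{24}}
   +\frac1{r_{14}r_{23}}. \]
We have $r_{14}r_{24}r_{34}\,\mathrm{Pf}(\tau)=F_{123}(r_{14},r_{24},r_{34})$,
and the vector $(r_{14},r_{24},r_{34})$ is a nonzero multiple of the value of
$(\sigma_1,\sigma_2,\sigma_3)$ at $q_4$. As $q_4$ is general, it remains to see
that $\eta=F_{123}(\sigma_1,\sigma_2,\sigma_3)$ does not vanish identically on
$A$.

The bundle $\theta(q_1)$ has positive degree on $A$, so its section $\sigma_1$
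has a zero $p\in A$, and $p\neq q_1,q_2,q_3$. For $j=2,3$ the sections
$\sigma_1,\sigma_j$ generate $\theta(q_1+q_j)$ by Lemma~\ref{embed}, so
$\sigma_j(p)\neq0$. Hence $\eta(p)=\sigma_2(p)\sigma_3(p)/r_{23}\neq0$. \qed

\vspace{3mm}

We can now prove the result on which both parts of Theorem~\ref{main} rest.

\begin{thm}\label{tech}
Let $(X,\theta)$ be an admissible pair and let $k\ge\deg\theta+h^0(\theta)-1$.
There is a bundle $E$ of rank $2$ on $\PP^3$ with $c_1=0$, $c_2=k$ and
$H^1(E(-2))=0$, and a section $s\in H^0(E(3))$ vanishing on a curve $C$, with the
following property: the complement in $X$ of a finite subset of $A^0$ is
isomorphic to an open subscheme of $C$, and $\OO_C(1)|_B\simeq\OO_B(1)$.
\end{thm}

\noindent{\bf Proof.} After applying Lemma~\ref{node} exactly $k+1-\deg\theta$
times, we may assume that $H^0(\theta)=0$ and $\deg\theta=k+1$. Embed $X$ in
$\PP^3$ as in Lemma~\ref{octad}. It has degree $k+5$.

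Let $\Gamma$ be the intersection of two general quadrics containing $Z$. It is
smooth outside $Z$ by Bertini's theorem. It is smooth at each $q_i$, because the
tangent space of $Z$ there has dimension one. So $\Gamma$ is a smooth elliptic
quartic. The third quadric cuts $Z$ on it, so that
$\OO_\Gamma(2)\simeq\omega_\Gamma(Z)$. The quadrics containing $Z$ generate the
line bundle $\OO_X(2)(-Z)$ on the curve $X$, hence two general ones already do.
This means that $X\cap\Gamma=Z$.

Put $C=X\cup\Gamma$. It has a tacnode at each $q_i$, so it is an lci curve, of
degree $k+9$. By (\ref{adj}) and (\ref{twoQ}), the line bundle $\omega_C(-2)$ is
trivial on $X$ and on $\Gamma$. We claim that it is trivial on $C$.

First, $H^0(\OO_X)=\CC$. Indeed, if a regular function $v$ vanishes on $A$, then
$v\sigma_i\in H^0(\theta)=0$ for all $i$, and so $v=0$. Now let $T$ be $X$ or
$\Gamma$. In the sequence $0\to\omega_T\to\OO_T(2)\to\OO_Z(2)\to0$ we have
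$h^1(\omega_T)=1$ and $h^1(\OO_T(2))=h^0(\OO_T(-Z))=0$. So the image of
$H^0(\OO_T(2))$ in the $8$-dimensional space $H^0(\OO_Z(2))$ is a hyperplane. It
contains the image of $H^0(\OO_{\PP^3}(2))$, which has dimension $10-3=7$. Thus
the hyperplanes given by $X$ and $\Gamma$ coincide, and the sequence
\[ 0\longrightarrow\OO_C(2)\longrightarrow\OO_X(2)\oplus\OO_\Gamma(2)
   \longrightarrow\OO_Z(2)\longrightarrow0 \]
shows that $H^1(\OO_C(2))\neq0$. By duality $\omega_C(-2)$ has a nonzero section.
On each of $X$ and $\Gamma$ this section is either zero or nowhere zero. Since
the two curves meet, it is nowhere zero, and the claim follows.

So $\omega_C\simeq\OO_C(2)$, and the Serre correspondence gives $E$ and $s$, with
$c_2(E)=k$ by (\ref{serre}). Finally, the kernel of $\OO_C(1)\to\OO_X(1)$ is
$\OO_\Gamma(1)(-Z)\simeq\OO_\Gamma(-1)$, which has no sections. As
$H^0(\OO_{\PP^3}(1))\to H^0(\OO_X(1))$ is bijective, so is
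$H^0(\OO_{\PP^3}(1))\to H^0(\OO_C(1))$. Therefore
$H^1(E(-2))=H^1(\II_C(1))=0$. \qed

\begin{cor}\label{lines}
Part {\rm i)} of Theorem~\ref{main} holds.
\end{cor}

\noindent{\bf Proof.} Let $B=B_1\sqcup B_2$ and let $W\subset B$ be the Cartier
divisor $z^2=w^2$. It has length $32$ and is supported at the two points
$(0:0:\pm1:1)$ of each $B_i$. At such a point take $w=1$ and the local
coordinates $x$, $y$, $l=z\mp1$. Then $B_i=V(g_i,h_i)$ and $W=V(g_i,h_i,l)$,
where
\[ (g_1,h_1)=(g,\,x^4),\qquad (g_2,h_2)=(xy,\,x^2-y^2). \]
The plane curve germ $V(g_i,l)$ is the ordinary triple point
$(y\pm x)(x^2+y^2)=0$ for $i=1$, and a node for $i=2$. It contains the germ of
$W$ as the Cartier divisor $h_i=0$.

Let $A$ be an integral rational curve whose singularities are these four germs.
It has arithmetic genus $3+3+1+1=8$ and contains $W$ as a Cartier divisor. Let
$X$ be obtained by gluing $A$ and $B$ along $W$. Since
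$(g_i,h_i)\cap(g_i,l)=(g_i,h_il)$, the completed local rings of $X$ at the points
of $W$ are $\CC[[x,y,l]]/(g_i,h_il)$. So conditions a) and b) of
Definition~\ref{def:adm} hold.

By (\ref{adj}) and Lemma~\ref{mult} we have $\omega_X|_B\simeq\OO_B(2)$, while
$\omega_X|_A\simeq\omega_A(W)$ has degree $14+32=46$. Choose a square root
$\theta_A$ of the latter. Every unit of $\OO_W$ is a square, so $\theta_A$ and
$\OO_B(1)$ can be glued to a square root $\theta$ of $\omega_X$. The pair
$(X,\theta)$ is admissible and $\deg\theta=23+16=39$. By Lemma~\ref{inj} and
Riemann--Roch, $h^0(\theta)\le h^0(\theta_A)=23+1-8=16$. Hence
Theorem~\ref{tech} applies for every $k\ge54$.

In the resulting curve $C\subset\PP^3$ the curves $L_1$ and $L_2$ are disjoint
and of degree one, so they are skew lines. By Notation~\ref{nota}, $C$ has order
$3$ along $L_1$ and order $2$ along $L_2$. The lines meeting $L_1$ and $L_2$
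cover $\PP^3$. A cubic form vanishing on $C$ has at least five zeros on each of
them, so it is zero. Thus $H^0(E)=0$ by (\ref{serre}), and $E$ is a
$k$-instanton bundle. On a general line $\ell$ meeting $L_1$ and $L_2$, the
section $s$ of $E(3)$ is nonzero and has at least five zeros. So
$H^0(E|_\ell(-2))\neq0$, and by semicontinuity this holds for all such lines.
\qed

\begin{cor}\label{points}
Part {\rm ii)} of Theorem~\ref{main} holds. Moreover $E(3)$ has a section which
vanishes on a curve and vanishes to order exactly $a_i+3$ at $x_i$.
\end{cor}

\noindent{\bf Proof.} The cone $x^m-z^m=y^m-z^m=0$ in $\CC^3$ is a reduced
complete intersection of $m^2$ lines, of order $m$ at the origin. Comparing its
Hilbert series with that of its normalization, we find that its delta invariant
is
\[ \lim_{T\to1}\frac{m^2-(1+T+\dots+T^{m-1})^2}{1-T}=m^2(m-1). \]
Put $m_i=a_i+3$. Let $X=A$ be an integral rational curve whose singular points
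$x_1,\dots,x_n$ are of this type, with $m=m_1,\dots,m_n$. Its arithmetic genus
is the even number $\delta=\sum m_i^2(m_i-1)$. Any square root $\theta$ of
$\omega_X$ gives an admissible pair with $\deg\theta=\delta-1$. The vanishing
orders at a smooth point of products of sections of $\theta$ show that
$2h^0(\theta)-1\le h^0(\omega_X)=\delta$. So $h^0(\theta)\le\delta/2$, and
Theorem~\ref{tech} applies for every $k\ge\frac32\delta-2$.

The resulting curve $C$ has order $m_i\ge4$ at $x_i$. Hence it lies on no cubic,
and $E$ is a $k$-instanton bundle. A general line $\ell$ through $x_i$ meets $C$
only at $x_i$, where $s|_\ell$ vanishes to order exactly $m_i$. This gives an
exact sequence
\[ 0\longrightarrow\OO_\ell(a_i)\longrightarrow E|_\ell
   \longrightarrow\OO_\ell(-a_i)\longrightarrow0, \]
which splits. The other lines through $x_i$ have order at least $a_i$ by
semicontinuity. \qed

\begin{rem}
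For $n=1$ we obtain a point such that all lines through it are jumping when
$k\ge70$, and multi-jumping when $k\ge148$. We do not claim that these bounds,
or the bound $54$, are optimal. The conjecture of \cite{ES} is left undecided
for $6\le k\le53$.
\end{rem}

\section{The upper bound for the dimension}

We have just seen that a section of $E(3)$ can vanish to any order at a point.
Along a curve, the order $3$ reached in Corollary~\ref{lines} is the largest
possible.

\begin{lemma}\label{order}
Let $E$ be an instanton bundle and let $s\in H^0(E(t))$ vanish on a curve $C$.
Then $s$ vanishes to order at most $t$ along any integral curve $\Gamma$.
\end{lemma}

\noindent{\bf Proof.} We have $t\ge1$. Let $(R,\mm)$ be the local ring of $\PP^3$
at the generic point of $\Gamma$, and let $I=(s_1,s_2)\subset R$ be the ideal of
$C$. Suppose that $I\subset\mm^{t+1}$. Then $C$ contains the curve $\Gamma'$
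defined by the symbolic power $\II_\Gamma^{(t+1)}$.

Take a nonzero form $h$ of least degree vanishing on $\Gamma$, and a partial
derivative $\partial$ with $\partial h\neq0$. Then $\partial h$ does not vanish
on $\Gamma$. The operator $\partial^t$ induces a $\CC$-linear map of sheaves
$\OO_{\Gamma'}(t-2)\to\OO_\Gamma(-2)$. On the image of $\II_\Gamma^t(t-2)$ this
map is $\OO$-linear, and it is nonzero there because
$\partial^t(h^t)=t!\,(\partial h)^t$ on $\Gamma$. So its cokernel has finite
support. Since $H^2$ vanishes for all abelian sheaves on a curve,
$H^1(\OO_{\Gamma'}(t-2))$ surjects onto $H^1(\OO_\Gamma(-2))$. The latter is
nonzero, as $\chi(\OO_\Gamma(-2))<0$.

By duality on $C$, where $\omega_C\simeq\OO_C(2t-4)$, there is a nonzero section
of $\OO_C(t-2)$ annihilated by $\II_{\Gamma'}$. By (\ref{serre}) we have
$H^1(\II_C(t-2))=0$, so this section comes from a nonzero form $f$ of degree
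$t-2$. Locally $f\in I:\mm^{t+1}$. We reach a contradiction by showing that
$I:\mm^{t+1}\subset\mm^t$.

Let $u,v$ generate $\mm$, and put $J_i=(u^{i+1},v^{t-i+1})$ for $0\le i\le t$.
Then $\mm^{t+1}=\bigcap J_i$. The ring $R/I$ is Artinian and Gorenstein, so
$I:\mm^{t+1}=\sum(I:J_i)$. For fixed $i$ write
$s_j=b_ju^{i+1}+c_jv^{t-i+1}$ with $b_j\in\mm^{t-i}$ and $c_j\in\mm^i$. The
formula for the link of two complete intersections (\cite{BH}, section 2.3)
gives $I:J_i=I+(b_1c_2-b_2c_1)\subset\mm^t$. \qed

\vspace{3mm}

The next proof combines the Grauert--M\"ulich method with the classical
description, going back to Cayley, of coisotropic complexes of lines
(\cite{GKZ}, section 4.3). We derive the part of that description which we need.

\vspace{3mm}

\noindent{\bf Proof of Theorem~\ref{bound0}.} The general line has order $0$, so
$\dim M(E)\le3$. Suppose that $Y\subset M(E)$ is an irreducible component of
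dimension $3$, and let $a\ge2$ be the order of a general $\ell\in Y$. The lines
of $Y$ cover $\PP^3$, since a surface contains at most a two-dimensional family
of lines.

Let $\PP(E)$ be the bundle of one-dimensional subspaces of $E$. The subbundle
$\OO(a)\subset E|_\ell$ lifts $\ell$ to a curve in $\PP(E)$ whose normal bundle
has degree $2-2a<0$. The general member of a covering family of rational curves
is free (\cite{Ko}, II.3.10), so these lifts do not cover $\PP(E)$. Hence they
sweep out an irreducible threefold. Let $V$ be a projective resolution of it.
The map $\pi\colon V\to\PP^3$ is generically finite, and a general $\ell\in Y$
lifts to a free curve $\tilde\ell\subset V$.

Let $D$ be the ramification divisor of $\pi$. The Hilbert scheme of $V$ is
smooth at $\tilde\ell$, of dimension $h^0(N_{\tilde\ell})=4-D\cdot\tilde\ell$.
Each small deformation of $\tilde\ell$ maps to a line on which $E$ has a
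subbundle of degree $a$, and $H^0(N_{\tilde\ell})\to H^0(N_\ell)$ is injective.
So this dimension is at most $3$, and hence exactly $3$. It follows that
$D\cdot\tilde\ell=1$ and that $\tilde\ell$ is general in its component of the
Hilbert scheme. In particular it avoids any given subset of codimension $2$
(\cite{Ko}, II.3.7), so it meets a component $D_1$ of $D$ at a general point.
Since $\dim Y=3$, the image $\pi(D_1)$ is not a point.

Suppose that $S=\pi(D_1)$ is a surface. At a general point of $D_1$ the image of
$d\pi$ is the tangent plane of $S$, so $\ell$ is tangent to $S$. By dimension,
$Y$ is the closure of the family of lines tangent to $S$ at smooth points. If the
Gauss map of $S$ had fibres of positive dimension, $Y$ would contain all the
lines of a general tangent plane, whereas every plane contains a line of order
$0$. So the Gauss map has two-dimensional image. By Bertini's theorem, the
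irreducible variety
\[ F=\{(p,p')\in S_{\rm smooth}\times\PP^3:\ p'\in T_pS\} \]
has irreducible general fibre over $\PP^3$. Lifting $p'$ along the line $pp'$
gives a dominant rational map from $F$ to $V$ over $\PP^3$. Hence $\pi$ is
birational. But then $D$ is exceptional, a contradiction.

So $\Gamma=\pi(D_1)$ is a curve, and $Y$ consists of the lines meeting $\Gamma$.
The same argument with $F=\Gamma\times\PP^3$ shows that $\pi$ is birational.
Thus $V$ is a rational section of $\PP(E)$. It corresponds to a saturated
subsheaf $\OO(-t)\subset E$, that is, to a section $s\in H^0(E(t))$ with no zeros
in codimension one. Let $p\in\Gamma$ be general and let $\ell$ be a general line
through $p$. Then $s|_\ell$ is a section of the subbundle
$\OO_\ell(a+t)\subset E(t)|_\ell$, and it has no zero other than $p$. So $s$
vanishes to order $a+t$ along $\Gamma$, contradicting Lemma~\ref{order}. \qed

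\section{Instanton bundles on the blow-up of $\PP^3$ at a point}

Let $\beta\colon\tilde\PP\to\PP^3$ be the blow-up at a point $x$, let $H$ be the
pullback of a plane, and let $D$ be the exceptional divisor. Then $\tilde\PP$ is
the Fano threefold of index $2$ and degree $7$, polarized by $h=2H-D$. The strict
transforms of the lines through $x$ form a covering family of lines on it.

\begin{defn}[\cite{CCGM}]
An \emph{instanton bundle on $\tilde\PP$} is a bundle $G$ of rank $2$ with
$c_1=0$, which is $\mu$-semistable with respect to $h$ and satisfies
$H^0(G)=H^1(G(-h))=0$.
\end{defn}

The introduction of \cite{CCGM} leaves open whether every such bundle is trivial
on the general line, and asks whether every such bundle is $\mu$-stable. Both
answers are negative. (For counterexamples to the first statement on the Fano
threefold of index $2$ and degree $5$, see \cite{Su}.)

\begin{thm}\label{blowup}
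Let $E$ and $x=x_1$ be given by Corollary~\ref{points} with $n=1$ and
$1\le a=a_1\le9$. Then $\beta^*E$ is an instanton bundle on $\tilde\PP$ that is
nontrivial on every line of the covering family. It is $\mu$-stable if $a\le8$
and is not $\mu$-stable if $a=9$.
\end{thm}

\noindent{\bf Proof.} Since $R\beta_*\OO=R\beta_*\OO(D)=\OO$, we have
$H^0(\beta^*E)=0$ and $H^1(\beta^*E(-h))=H^1(E(-2))=0$. The statement about lines
is Corollary~\ref{points}.

Let $s\in H^0(E(3))$ be the section of that corollary. A nonzero map
$\OO(-tH+eD)\to\beta^*E$ is a nonzero section $s'\in H^0(E(t))$ vanishing to
order at least $e$ at $x$. Here $t\ge1$, and the line bundle has slope $e-4t$. If
$s\wedge s'\neq0$, it is a form of degree $t+3$ vanishing to order at least
$e+a+3$ at $x$. Then $e\le t-a$ and the slope is negative. Otherwise $s'$ is the
product of $s$ and a form of degree $t-3\ge0$. Then $e\le a+t$ and the slope is
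at most $a-3t\le a-9$. The value $a-9$ is attained for $s'=s$. \qed

\begin{rem}
Proposition 1.6 of the preprint \cite{HT} asserts that an instanton bundle on
$\PP^3$ is trivial on the general line through \emph{any} given point.
Corollary~\ref{points} shows that this is not so. The argument there uses the
inequality $e\le0$ for saturated subsheaves $\OO(-tH+eD)\subset\beta^*E$, which
fails for the subsheaf defined by $s$.
\end{rem}

\end{document}
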